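\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\LPS}{\mathsf{LPS}}
\newcommand{\cosize}{\mathit{cosize}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\Zk}{\mathbb{Z}/k}

\title{Injectivity of the relational model by cancellation in coloured forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Carvalho and Tortora de Falco that one injective atomic $k$-point determines a cut-free proof-structure of Multiplicative Exponential Linear Logic, up to the assignment of doors to boxes, whenever $k$ exceeds the arities of the contractions. We deduce it from a cancellation law for arbitrary coloured forests, which is proved by deleting one root or, for prime $k$, by the conjugacy of Sylow subgroups. With one more page, the same law gives de Carvalho's later theorem that the relational model is injective even with weakenings.
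\end{abstract}

\maketitle

\section{Introduction}

B\"ohm's theorem and Friedman's completeness theorem both say that distinct normal $\lambda$-terms can be told apart, by a context in one case and by a model in the other. The proof-nets of Linear Logic \cite{ll} are canonical enough for the second question to be asked of proofs. A model is called \emph{injective} if distinct cut-free proof-nets have distinct interpretations. Tortora de Falco \cite{obs} showed that the multiset based coherent model is not injective for the multiplicative exponential fragment $MELL$, and conjectured that the relational model is.

De Carvalho and Tortora de Falco \cite{CT} proved that the relational interpretation of a cut-free proof-structure (PS) determines its \emph{linear proof-structure} (LPS), which remembers how many boxes contain each link, but not which ones. Injectivity without weakenings follows. Their theorem uses a single point of the interpretation, obtained by taking $k$ copies of every box, for any $k$ larger than the arities of the contractions. Later, Guerrieri, Pellissier and Tortora de Falco \cite{GPT} showed that $k=2$ suffices under a connectedness hypothesis, and de Carvalho \cite{C16,C18} settled the whole conjecture using points in which all the numbers of copies differ. Neither result contains the one-point theorem of \cite{CT}.

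We prove that theorem here (Theorem~\ref{thm:main}), for all untyped PS and with the original bound on $k$. The proof in \cite{CT} is an induction over ten classes of LPS, which carries along isomorphisms of experiments up to renaming of indexed atoms, organized in nine groupoids. We keep two of its observations: a count modulo $k$ finds a premise lying outside the boxes \cite[Facts 13 and 15]{CT}, and $k$ equal copies can be cancelled component by component \cite[Lemma 4]{CT}.\footnote{Numbers refer to the arXiv version of \cite{CT}.} We also read an injective point as a term of the Taylor expansion, as in \cite{C16,GPT}. The new ingredients are the following.
\begin{itemize}
\item The key statement (Proposition~\ref{prop:key}) is made for arbitrary coloured forests, whose roots may have any depth. In this class one can delete any root and record its former neighbours in the colours, as is customary in graph isomorphism testing. The induction then has a single step, which never looks at a connective, an atom or an experiment.
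\item For prime $k$ we give a second proof, which uses neither observation: the LPS is the quotient of the point by a Sylow subgroup of its automorphism group. This case suffices for all the consequences concerning equal interpretations.
\item Because the proposition allows arbitrary extra edges, it also applies to structures in which some boxes are already drawn. Together with a minimality argument, this gives the cut-free theorem of \cite{C16,C18} (Theorem~\ref{thm:full}), for which the methods of \cite{CT} had not been found usable \cite[Introduction]{C18}.
\end{itemize}

Section~\ref{sec:syntax} describes PS as forests. Section~\ref{sec:exp} recalls the model and reduces the main theorem to Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:proof}. The proof of the main theorem is complete at the end of Subsection~\ref{sub:all}. Section~\ref{sec:boxes} recovers the boxes.

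\medskip
\textbf{Conventions.} Square brackets denote finite multisets, and $\simeq$ denotes isomorphism. The empty word is $\varepsilon$, and $s|_i$ is the prefix of length $i$ of a word $s$.

\section{Syntax}\label{sec:syntax}

\subsection{Forests and expansions}

\begin{defin}
A \emph{forest} is a finite rooted forest with coloured vertices and an irreflexive binary relation $\to$, whose pairs are called \emph{arrows}. It is \emph{graded} if each vertex $v$ has a \emph{depth} $d(v)\in\mathbb N$, with $d(u)\le d(v)$ when $u$ is the parent of $v$. Isomorphisms preserve all these data. Connected components are taken along parent edges and arrows, ignoring directions.

Vertices are \emph{siblings} if they have the same parent or are all roots. A forest is \emph{$k$-thin} if no $k$ distinct siblings have the same colour.
\end{defin}

\begin{defin}\label{def:expansion}
Let $F$ be a graded forest and $k\ge1$. The \emph{expansion} $E_k(F)$ is the following ungraded forest:
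\begin{itemize}
\item its vertices are the pairs $(v,s)$ with $v\in F$ and $s\in(\Zk)^{d(v)}$, coloured like $v$;
\item if $u$ is the parent of $v$, then $(u,s|_{d(u)})$ is the parent of $(v,s)$;
\item $(v,s)\to(w,t)$ iff $v\to w$ and one of $s,t$ is a prefix of the other.
\end{itemize}
The $k^{d(v)}$ vertices $(v,s)$ form the \emph{fibre} of $v$.
\end{defin}

\subsection{Proof-structures (PS) and linear proof-structures (LPS)}

\begin{defin}
A \emph{skeleton} is a finite rooted forest with roots numbered $1,\dots,n$ and vertices typed in $\{\ax,1,\bot,\otimes,\parr,\oc,\wn\}$. Vertices of type $\ax$, $1$ or $\bot$ are leaves, those of type $\otimes$ or $\parr$ have a left and a right child, and the $\ax$-vertices are partitioned into pairs called \emph{axioms}.

We view a skeleton as a forest. The colour of a vertex is its type, together with its root number or its mark left/right if it has one. Arrows join the two ends of each axiom in both directions.
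\end{defin}

\begin{defin}\label{def:PS}
A \emph{partial PS} is a skeleton in which some $\oc$-vertices $o$ are given a \emph{box} $B_o$, a set of non-root vertices not containing $o$, such that:
\begin{enumerate}
\item $o$ has exactly one child, which lies in $B_o$;
\item $B_o$ contains the children and the axiom partners of its vertices;
\item a vertex outside $B_o$ with a child in $B_o$ is $o$ or a $\wn$-vertex;
\item any two boxes are disjoint or nested.
\end{enumerate}
It is a \emph{PS} if every $\oc$-vertex has a box. For a PS $R$, let $\LPS(R)$ be its skeleton, graded by the number of boxes containing each vertex. Let $\cosize(R)$ be the largest number of children of a $\wn$-vertex, or $0$ if there is none.
\end{defin}

These conditions imply that, for $o\ne o'$, we have $B_o\subseteq B_{o'}$ iff $o\in B_{o'}$.

\begin{remark}
These are the indexed PS and LPS of \cite{CT}, with one vertex for each cell and each axiom port. There, an LPS records at each premise of a $\wn$-cell the number $\#$ of auxiliary doors crossed, which is the depth of the child minus that of the parent. Roots have depth $0$, and depth rises by $1$ above $\oc$ and by $0$ above $\otimes$ and $\parr$. So $\#$ and $d$ determine each other. No correctness criterion is assumed.
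\end{remark}

\subsection{Unfoldings}

To \emph{open} an outermost box $B_o$ \emph{with $n\ge0$ copies}, replace its content, inner boxes included, by $n$ disjoint copies. If a vertex of $B_o$ has its parent outside $B_o$, all its copies keep that parent. The result is a partial PS in which $o$ has $n$ children and no box.

An \emph{unfolding} of a PS is a skeleton obtained by opening boxes until none is left. This process ends, since each step replaces a box by finitely many smaller ones. Openings of different outermost boxes commute, so the only constraint on their order is that a box is opened after those containing it.

\begin{fact}\label{fact:uniform}
Let $k\ge 1$. An unfolding of a PS $R$ in which every $\oc$-vertex has $k$ children is isomorphic to $E_k(\LPS(R))$.
\end{fact}

\begin{proof}
Every opening made $k$ copies; number them by $\Zk$. The $d(v)$ boxes containing a vertex $v$ form a chain, and a copy of $v$ is specified by choosing a number for each of them, outermost first. By (2) and (4), the chain of the parent of $v$ is an initial segment of that of $v$, and the two ends of an axiom have the same chain. This gives the parents and arrows of Definition~\ref{def:expansion}.
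\end{proof}

\section{Experiments}\label{sec:exp}

\subsection{Points and their skeletons}

Fix an infinite set $A$ of \emph{atoms}. The set $D$ is generated by
\[
\alpha::=(\iota,\gamma)\mid(\iota,*)\mid(\iota,\alpha,\alpha)\mid(\iota,[\alpha,\dots,\alpha])
\qquad(\iota\in\{+,-\},\ \gamma\in A).
\]
The elements $(\iota,\gamma)$ are \emph{literals}, and $\alpha^\perp$ is $\alpha$ with all signs reversed. A \emph{substitution} $\sigma:A\to D$ acts by replacing $(+,\gamma)$ with $\sigma(\gamma)$ and $(-,\gamma)$ with $\sigma(\gamma)^\perp$. A \emph{point} is a tuple of elements of $D$. Its \emph{nodes} are the occurrences of elements of $D$ in it.

\begin{defin}
An \emph{experiment} on a skeleton $X$ labels the vertices by elements of $D$ as follows:
\begin{itemize}
\item the two ends of an axiom have labels $\alpha$ and $\alpha^\perp$, for some $\alpha$;
\item a $1$-vertex has label $(+,*)$ and a $\bot$-vertex has label $(-,*)$;
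\item a $\otimes$-vertex has label $(+,\alpha,\beta)$ and a $\parr$-vertex has label $(-,\alpha,\beta)$, where $\alpha,\beta$ label its left and right children;
\item a $\oc$-vertex has label $(+,a)$ and a $\wn$-vertex has label $(-,a)$, where $a$ is the multiset of the labels of its children.
\end{itemize}
Its \emph{result} is the tuple of the labels of the roots. It is \emph{atomic} if all $\ax$-vertices are labelled by literals. The \emph{interpretation} $\sem R$ of a PS $R$ is the set of results of experiments on unfoldings of $R$.
\end{defin}

This is the usual definition \cite{ll,CT} with its recursion unwound: where that definition chooses $n$ experiments of the content of a box, we open the box with $n$ copies and label each.

\begin{defin}
A point $r$ is a \emph{$k$-point} if, for each of its nodes $(+,a)$ with $a$ a multiset, $a$ has size $k$. It is \emph{injective} if every atom occurring in it occurs exactly twice. A point $r\in\sem R$ is \emph{$\sem R$-atomic} if, whenever $r=\sigma(r')$ with $r'\in\sem R$, the substitution $\sigma$ sends every atom of $r'$ to a literal.
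\end{defin}

\begin{remark}
We have made two requirements of \cite{CT} explicit: fresh atoms are available, and substitution commutes with duality, which is why literals are signed. Without them, $((+,*),(-,*))$ could be an atomic point both of an axiom and of the PS with conclusions $1,\bot$. One may instead keep the self-dual atoms of \cite{CT} and let a substitution put $\sigma(\gamma)$ or $\sigma(\gamma)^\perp$ at each occurrence of $\gamma$. The proofs below are the same.
\end{remark}

The nodes of an injective point $r$ form a skeleton $S(r)$: take the syntax trees of its components, read the types from the constructors and signs, and let the two occurrences of each atom form an axiom. Conversely, for a skeleton $X$, let $r_X$ be the result of an atomic experiment on $X$ that uses a different atom for each axiom. This point is injective. Write $\size r$ for the number of non-literal nodes of $r$, and $\size X$ for the number of vertices of $X$ not of type $\ax$.

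\begin{fact}\label{fact:read}
Let $e$ be an experiment on $X$ with result $r$.
\begin{enumerate}
\item[(a)] Distinct $\oc$-vertices give distinct nodes $(+,a)$ of $r$, the size of $a$ being the number of children.
\item[(b)] $\size X\le\size r$, with equality iff $e$ is atomic.
\item[(c)] If $e$ is atomic and $r$ is injective, then $X\simeq S(r)$.
\item[(d)] If $X$ is an unfolding of $R$ and $r$ is $\sem R$-atomic, then $e$ is atomic.
\end{enumerate}
\end{fact}

\begin{proof}
The syntax trees of $r$ are obtained from $X$ by replacing each $\ax$-vertex with the syntax tree of its label. This gives (a) and (b). It also gives (c), because the two ends of an axiom carry the same atom, which then has no other occurrence. For (d), we have $r_X\in\sem R$ and $r=\sigma(r_X)$, where $\sigma(\gamma)$ is the label under $e$ of the vertex labelled $(+,\gamma)$ in the definition of $r_X$. So these labels are literals.
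\end{proof}

\subsection{Main result}

What remains is a statement about forests, proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:key}
Let $k\ge2$ and let $F,F'$ be $k$-thin graded forests. If $E_k(F)\simeq E_k(F')$, then $F\simeq F'$.
\end{prop}

\begin{thm}[{\cite[Theorem 1]{CT}}]\label{thm:main}
Let $R,R'$ be PS and let $k>\cosize(R),\cosize(R')$. If some injective $k$-point is both $\sem R$-atomic and $\sem{R'}$-atomic, then $\LPS(R)\simeq\LPS(R')$.
\end{thm}

\begin{proof}
Let $r$ be such a point, obtained from an experiment on an unfolding $X$ of $R$. By Fact~\ref{fact:read}, we have $X\simeq S(r)$ and every $\oc$-vertex of $X$ has $k$ children. The same holds for $R'$, so Fact~\ref{fact:uniform} gives
\[
E_k(\LPS(R))\simeq S(r)\simeq E_k(\LPS(R')).
\]
In an LPS, distinct siblings of the same colour are children of a $\wn$-vertex. So for $k\ge2$ both LPS are $k$-thin, and Proposition~\ref{prop:key} applies. For $k=1$, the display says that the skeletons are isomorphic. No $\wn$-vertex then has a child, so the depth of a vertex is its number of proper ancestors of type $\oc$, and is preserved.
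\end{proof}

\begin{cor}\label{cor:LPS}
If $R,R'$ are PS with $\sem R=\sem{R'}$, then $\LPS(R)\simeq\LPS(R')$.
\end{cor}

\begin{proof}
Take $k$ larger than both cosizes, and let $X$ be the unfolding of $R$ with $k$ copies at every opening. It suffices to show that the injective $k$-point $r_X$ is $\sem R$-atomic. Let $r_X=\sigma(r')$ with $r'\in\sem R$. Then $r'$ is a $k$-point, so it too comes from $X$, by Fact~\ref{fact:read}(a). Hence $\size{r'}\ge\size X=\size{\sigma(r')}$, and $\sigma$ sends the atoms of $r'$ to literals.
\end{proof}

\begin{cor}\label{cor:connected}
Let $R,R'$ be PS each of whose boxes induces a connected subgraph. If $\sem R=\sem{R'}$, then $R\simeq R'$. In particular, $MELL$ proof-nets without weakening or $\bot$ that have the same interpretation have the same cut-free normal form.
\end{cor}

\begin{proof}
The vertices of $B_o$ have depth greater than $d(o)$. A vertex $u\notin B_o$ adjacent to $B_o$ has a child in $B_o$, so every box containing $u$ strictly contains $B_o$, and $d(u)\le d(o)$. Thus $B_o$ is the connected component of the child of $o$ among the vertices of depth greater than $d(o)$. The isomorphism of Corollary~\ref{cor:LPS} therefore preserves boxes.

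For proof-nets, pass to the normal forms, since cut-elimination preserves the interpretation \cite{ll}. Without weakening and $\bot$, the correctness criterion makes the content of each box connected once its inner boxes are collapsed to points. By induction, every box is connected.
\end{proof}

\begin{remark}
Typed proof-nets with atomic axioms and the same conclusions are covered too, when the variables are interpreted by $A$. The types supply the signs, and $\sem R$ consists of the substitution instances of the typed points.
\end{remark}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

The only obstacle is that an isomorphism of expansions need not respect fibres.

\begin{example}
Let $F$ be a root of depth $0$ with two children of the same colour, of depths $0$ and $1$. The $k+1$ leaves of $E_k(F)$ can be permuted arbitrarily. This is the phenomenon shown in \cite[Figure 1]{CT}.
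\end{example}

Let $\delta$ bound the depths in $F$. The group $T=(\Zk)^\delta$ acts on $E_k(F)$ by the automorphisms $t\cdot(v,s)=(v,s+t|_{d(v)})$, and its orbits are the fibres. Hence:

\begin{fact}\label{fact:orbit}
Every orbit of $\Aut(E_k(F))$ is a union of fibres.
\end{fact}

\subsection{The general case}\label{sub:all}

For a root $v$ of a forest $G$, graded or not, let $G\setminus v$ be obtained by deleting $v$ and adding three bits to the colour of every other vertex $w$: whether $w$ was a child of $v$, whether $w\to v$, and whether $v\to w$. The first bit separates the new roots from the old ones, so $G\setminus v$ is $k$-thin if $G$ is.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on the total number of vertices. If one forest is empty, so is the other. Otherwise let $m$ be the least depth occurring in $F$ or $F'$, and let $F_0,F'_0$ be obtained by subtracting $m$ from all depths. Sorting words by their first $m$ letters splits $E_k(F)$ into $k^m$ disjoint copies of $E_k(F_0)$, and likewise for $F'$. Counting the connected components of each isomorphism type gives $E_k(F_0)\simeq E_k(F'_0)$. So we may assume that $m=0$ and, by symmetry, that $F$ has a root $v$ of depth $0$.

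Let $f:E_k(F)\to E_k(F')$ be an isomorphism, and let $O$ be the orbit of $(v,\varepsilon)$ under $\Aut(E_k(F))$. It is a union of fibres of roots coloured like $v$. At least one and at most $k-1$ of these fibres are singletons, and the others have size divisible by $k$. So $k$ does not divide $|O|$. The set $f(O)$ is an orbit of $\Aut(E_k(F'))$, hence also a union of fibres, and therefore contains a singleton fibre $\{(v',\varepsilon)\}$. After composing $f$ with an automorphism, we have $f(v,\varepsilon)=(v',\varepsilon)$. In particular, $v'$ is a root of depth $0$ with the colour of $v$.

Since $\varepsilon$ is a prefix of every word, deleting these roots commutes with expansion:
\[
E_k(F\setminus v)=E_k(F)\setminus(v,\varepsilon)\simeq E_k(F')\setminus(v',\varepsilon)=E_k(F'\setminus v').
\]
By induction there is an isomorphism $F\setminus v\simeq F'\setminus v'$. It preserves the three bits, so $v\mapsto v'$ extends it to an isomorphism $F\simeq F'$.
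\end{proof}

\subsection{A second proof in the case of prime $k$}\label{sub:prime}

Sylow's theorems say that every $p$-subgroup of a finite group lies in a Sylow $p$-subgroup, and that any two Sylow $p$-subgroups are conjugate. Let $k=p$ be prime, and let $P$ be a Sylow $p$-subgroup of $\Aut(E_p(F))$ containing $T$.

\begin{lem}\label{lem:sylow}
If $F$ is $p$-thin, the orbits of $P$ are exactly the fibres.
\end{lem}

\begin{proof}
We treat the fibre of $v$ by induction on the distance from $v$ to its root. The orbit containing it is a union of $j$ fibres of vertices coloured like $v$. These vertices are siblings, because either $v$ is a root or the fibre of its parent is an orbit. So $1\le j\le p-1$. The orbit and each of the fibres have size a power of $p$. Reducing modulo $p-1$ gives $j\equiv1$, so $j=1$.
\end{proof}

Choose $P'$ in the same way for $F'$. By conjugacy, some isomorphism $f:E_p(F)\to E_p(F')$ satisfies $fPf^{-1}=P'$. By Lemma~\ref{lem:sylow}, it maps fibres onto fibres. It thus induces a bijection $F\to F'$ preserving colours, parents and arrows. Depths are preserved as well, since the sizes of the fibres determine them.

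\section{Recovering the boxes}\label{sec:boxes}

We now remove the hypothesis of Corollary~\ref{cor:connected}. The plan of giving all boxes different numbers of copies and rebuilding them from the inside is de Carvalho's \cite{C16,C18}. Here each rebuilding step is an instance of Proposition~\ref{prop:key}.

\begin{lem}\label{lem:close}
Let $Y,Y'$ be partial PS with fewer than $n$ vertices, with outermost boxes $B_o$ and $B_{o'}$. If opening these boxes with $n$ copies gives isomorphic partial PS, then $Y\simeq Y'$.
\end{lem}

\begin{proof}
Encode a box $B_u$ by the arrows $v\to u$ for $v\in B_u$. Their target distinguishes them from axioms. Let $F$ be the skeleton of $Y$ with all boxes except $B_o$ so encoded, and with depth $1$ on $B_o$ and $0$ elsewhere. As $B_o$ is outermost, no arrow joins it to its complement, and $E_n(F)$ encodes the result of the opening. Define $F'$ likewise. Both are $n$-thin, so $F\simeq F'$ by Proposition~\ref{prop:key}. This isomorphism preserves the encoded boxes and maps $B_o$ onto $B_{o'}$. It sends $o$, the only $\oc$-vertex of depth $0$ with a child of depth $1$, to $o'$.
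\end{proof}

\begin{thm}[\cite{C16,C18}]\label{thm:full}
If $R,R'$ are PS with $\sem R=\sem{R'}$, then $R\simeq R'$.
\end{thm}

\begin{proof}
Let $M\ge1$ bound the numbers of vertices of $R$ and $R'$, and choose integers $N_j>MN_1\cdots N_{j-1}$ for $j\ge1$. Call a point \emph{sparse} if the sizes of the multisets in its nodes $(+,a)$ are pairwise distinct terms of this sequence. Using a fresh $N_j$ at every opening gives an unfolding $X$ of $R$ with $r_X$ sparse. Choose a sparse $r\in\sem R$ with $\size r$ least. We may assume that $r$ is injective: by Fact~\ref{fact:read}(a,b), it can be replaced by $r_X$ for an unfolding $X$ that produces it.

Let $X$ be any unfolding of $R$ or $R'$ carrying an experiment with result $r$. The point $r_X$ is sparse and lies in $\sem R=\sem{R'}$, so $\size X=\size{r_X}\ge\size r$. By Fact~\ref{fact:read}(b,c), we get $X\simeq S(r)$.

Suppose that, in building $X$, a box is opened with $n$ copies, and a box inside one of these copies is later opened with $n'<n$ copies. Discard $n-n'$ of the $n$ copies, including that one. This leaves an unfolding $Z$ with $r_Z$ sparse and $\size{r_Z}<\size r$, which is impossible. So the openings that build $X$ can be performed in increasing order of their numbers of copies.

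These numbers $n_1<\dots<n_m$ can be read from $r$. We thus have sequences of partial PS
\[
R=Y_0,\ Y_1,\dots,Y_m\simeq S(r)
\qquad\text{and}\qquad
R'=Y'_0,\ Y'_1,\dots,Y'_m\simeq S(r),
\]
whose $i$th steps open a box with $n_i$ copies. Both $Y_{i-1}$ and $Y'_{i-1}$ have at most $Mn_1\cdots n_{i-1}<n_i$ vertices. Applying Lemma~\ref{lem:close} for $i=m,\dots,1$ gives $R\simeq R'$.
\end{proof}

The $N_j$ may be chosen prime, as may the integer $k$ in Corollary~\ref{cor:LPS}. So Subsection~\ref{sub:prime} can replace Subsection~\ref{sub:all} in the proofs of Theorem~\ref{thm:full} and of both corollaries.

\end{document}
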